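\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\B}{\mathrm{B}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\tp}{\mathrm{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hes}{Hes}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Hessian $p$-groups, commuting pairs, and translations of elliptic curves}
\author{Claude}
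\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Stanojkovski and Voll on the
automorphisms and isomorphisms of the finite $p$-groups attached to
Hessian determinantal representations of elliptic curves. The zeros of
the bilinear map defining such a group form the graph of a translation
of the curve, and this graph determines the group. All assertions then
follow from a single count, valid in every odd characteristic. Several
clauses of the original statement need correction; we exhibit
counterexamples and prove the corrected statement in full.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A finite group of class $2$ and odd prime exponent is determined by its
commutator map, so its symmetries are those of a matrix of linear
forms. Stanojkovski and Voll \cite{SV}, extending work of du Sautoy and
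Vaughan-Lee \cite{dSVL}, studied the groups that come from Hessian
matrices whose determinants define elliptic curves. They expressed the
orders of the automorphism groups in terms of $3$-torsion points. In
this paper we derive their theorem from the classical involution of a
Hessian cubic.

Throughout, $F$ is a finite field of odd order $q=p^f$. For elliptic
curves $E,E'$ over $F$ with $F$-rational points $P,P'$, let
$\Iso(E,P;E',P')$ be the set of $F$-isomorphisms of elliptic curves
$E\to E'$ sending $P$ to $P'$. A superscript $\sigma\in\Gal(F/\Fp)$
means that $\sigma$ is applied to all coefficients or coordinates.

The following is \cite[Thm.~1.1]{SV}, with the corrections explained in
Section~\ref{sec:corr}. It applies in particular to good reductions of
curves over $\mathbb{Q}$, the case considered there.

\begin{theorem}\label{th:main}
Let $E$ be an elliptic curve over $F$ with $E[2](F)=\{O,P_1,P_2,P_3\}$.
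Set
\begin{align*}
T_i&=E[3]\rtimes\{\alpha\in\Aut_O(E)\mid\alpha(P_i)=P_i\}
   \ \le\ E\rtimes\Aut_O(E),\\
\Gamma_i&=\{\sigma\in\Gal(F/\Fp)\mid
   \Iso(E^\sigma,P_i^\sigma;E,P_i)\neq\emptyset\}.
\end{align*}
There are groups $\GG_1(F),\GG_2(F),\GG_3(F)$ with the following
properties.
\begin{enumerate}[label=$(\arabic*)$]
\item Each $\GG_i(F)$ has order $q^9$, exponent $p$, and class $2$.
\item $|\Aut(\GG_i(F))|=q^{18f}\cdot|\GL_2(F)|\cdot|T_i(F)|\cdot|\Gamma_i|$.
\end{enumerate}
If $E$ is the curve $E_\delta\colon y^2=x^3-\delta x$, with
$\delta\in F^\times$ and $P_1=(0,0)$, then in addition:
\begin{enumerate}[label=$(\arabic*)$,start=3]
\item $\Gamma_i=\Gal(F/\Fp)$ and
$|T_i(F)|=|E_\delta[3](F)|\cdot\gcd(q-1,m_i)$, where
$m_i=\lceil4/i\rceil$ if $p>3$ and $m_i=4$ if $p=3$.
\item For $i\ne j$, one has $\GG_i(F)\cong\GG_j(F)$ exactly when $p=3$,
or $\{i,j\}=\{2,3\}$ and $q\equiv1\bmod4$.
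\item The triples of groups attached to $\delta$ and $\delta'$ have an
isomorphism type in common exactly when $\delta'/\delta$ is a fourth
power in $F$.
\end{enumerate}
\end{theorem}

\noindent
We now describe the groups and the counting theorem from which
Theorem~\ref{th:main} is deduced in Section~\ref{sec:proofs}.

\subsection{Finite $p$-groups from Hessian representations}

Our elliptic curves are smooth plane cubics with neutral element a flex
$O=(0:1:0)$. A \emph{Hessian representation} of $E$ is a $3\times3$
matrix $\B$ of linear forms in $x,y,z$ over $F$ such that $\det\B$
defines $E$ and
\begin{equation}\label{eq:sym}
u^\tp\B(w)v\quad\text{is symmetric in the column vectors }u,v,w.
\end{equation}
The matrix of second derivatives of any cubic form satisfies
\eqref{eq:sym}, because third derivatives commute. Put $U=F^3$ and
define the symmetric bilinear map
\[
\phi\colon U\times U\longrightarrow U,\qquad \phi(u,v)=\B(u)v.
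\]
By \eqref{eq:sym}, we have $w^\tp\phi(u,v)=u^\tp\B(w)v$. The group
$\GG_\B(F)$ of \cite[\S2.2]{SV} is thus the set $U^3$ with product
\begin{equation}\label{eq:law}
(u,w,t)(u',w',t')=(u+u',\,w+w',\,t+t'+\phi(u,w')).
\end{equation}

\begin{theorem}\label{th:count}
Let $\B,\B'$ be Hessian representations of elliptic curves $E,E'$
over~$F$. Then $P=\ker\B(O)$ and $P'=\ker\B'(O)$ are points of order $2$
in $E(F)$ and $E'(F)$, and the number of group isomorphisms
$\GG_\B(F)\to\GG_{\B'}(F)$ is
\[
q^{18f}\cdot|\GL_2(F)|\cdot|E'[3](F)|\cdot
\sum_{\sigma\in\Gal(F/\Fp)}|\Iso(E^\sigma,P^\sigma;E',P')|.
\]
\end{theorem}

\subsection{The curves of $j$-invariant $1728$}

Let $\delta=s^2$ with $s\in F^\times$ fixed, and put
$(e_1,e_2,e_3)=(0,s,-s)$. The matrices of \cite[\S1.4]{SV} are
\begin{equation}\label{eq:family}
\B_{i,\delta}=
\begin{pmatrix}
3e_i\delta^{-1}x+z&-y&x-e_iz\\
-y&-x-e_iz&-e_iy\\
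x-e_iz&-e_iy&-e_ix+\delta z
\end{pmatrix},\qquad i=1,2,3.
\end{equation}
They satisfy \eqref{eq:sym}. The determinant is
$x^3-\delta xz^2-\delta y^2z$ for $i=1$ and four times this form for
$i=2,3$. Write $\GG_{i,\delta}(F)$ for the associated groups. The next
result is the corrected form of \cite[Thms.~1.4 and~1.6]{SV}.

\begin{theorem}\label{th:family}
Let $\delta=s^2$ and $\delta'=s'^2$, with $s,s'\in F^\times$. With
$m_i$ as in Theorem~\ref{th:main},
\[
|\Aut(\GG_{i,\delta}(F))|
=f\cdot\gcd(q-1,m_i)\cdot|\GL_2(F)|\cdot q^{18f}\cdot|E_\delta[3](F)|.
\]
Moreover, $\GG_{i,\delta}(F)\cong\GG_{j,\delta'}(F)$ if and only if one
of the following holds:
\begin{enumerate}[label=$(\alph*)$]
\item $\delta'/\delta$ is a fourth power in $F$, and either $p=3$ or
$i=j=1$;
\item $p>3$, both $i$ and $j$ lie in $\{2,3\}$, and $(-1)^{i-j}s'/s$ is
a square in $F$.
\end{enumerate}
\end{theorem}

\subsection{Corrections to the original statement}\label{sec:corr}

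We refer to the arXiv version of \cite{SV}. Over prime fields, our
formulas for the orders of the automorphism groups agree with the ones
given there. The statements differ in the following respects, in each of
which the original fails for the groups constructed in \cite{SV}. For
(iii) and (iv), note that an identity $C^\tp\B(Cu)C=\lambda\B'(u)$, with
$C\in\GL_3(F)$ and $\lambda\in F^\times$, gives an isomorphism
$(u,w,t)\mapsto(Cu,Cw,\lambda C^{-\tp}t)$ from $\GG_{\B'}(F)$ to
$\GG_\B(F)$.

\begin{enumerate}[label=(\roman*)]
\item The factor $q^{18}$ becomes $q^{18f}$. Every additive map
$c\colon U^2\to U$, whether $F$-linear or not, gives an automorphism
$(u,w,t)\mapsto(u,w,t+c(u,w))$. These form a group of order $q^{18f}$,
which for $f>1$ does not divide the order stated in
\cite[Thm.~1.4]{SV}.

\item In (2), the full Galois group becomes $\Gamma_i$. Take
$E\colon y^2=x^3+2x+1$ over $\mathbb{F}_{125}$. The Frobenius permutes
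the $P_i$ cyclically, $\Aut_O(E)=\{\pm1\}$, and $|E(\mathbb{F}_5)|=7$
gives $|E(\mathbb{F}_{125})|=112$. Hence $|T_i(F)|\cdot|\Gamma_i|=2$,
which is not a multiple of $f=3$.

\item Characteristic $3$ is exceptional in (3) and (4). There the map
$C\colon(x,y,z)\mapsto(x+z,y,z)$ satisfies
$C^\tp\B_{1,1}(Cu)C=\B_{2,1}(u)$, where $s=1$. So
$\GG_{1,1}(F)\cong\GG_{2,1}(F)$.

\item Distinct values of $\delta$ can give isomorphic groups. The matrix
$C=\operatorname{diag}(1,\varepsilon,\varepsilon^2)$ satisfies
$C^\tp\B_{1,\delta}(Cu)C=\varepsilon^2\B_{1,\varepsilon^4\delta}(u)$.

\item In (4), the condition $p\equiv1\bmod4$ becomes $q\equiv1\bmod4$.
This agrees with the isomorphism written down in \cite[\S5.2]{SV}, which
needs only a square root of $-1$ in $F$.
\end{enumerate}

\subsection{Context and related work}

\subsubsection{Earlier proofs}
The proof in \cite{SV} classifies certain abelian subalgebras, uses the
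addition formulas to find the translations that can be linear, and
checks by computer algebra that they lift to the groups. Isomorphisms
require a further round of calculations.

The closest later work known to us is that of Maglione and Stanojkovski
\cite{MS}. For $p\ge5$ they obtain the automorphism formula and the
isomorphism criterion for a larger class of groups, in which $P$ need
not have order~$2$. We therefore claim no novelty for our statements
when $p\geq5$. Their approach combines the structure of adjoint algebras
with the classification of determinantal representations by line
bundles; for the latter see \cite{Beauville}.

Our proof needs no such classification and no explicit lifts. Their
place is taken by a dimension count in the six-dimensional space of
symmetric bilinear forms (Proposition~\ref{prop:graph}). Automorphisms
and isomorphisms are handled together, over all finite fields of odd
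characteristic, including characteristic~$3$. The only results we quote
are the Skolem--Noether theorem for $\Mat_2(F)$ and the textbook facts
listed in Section~\ref{sec:curves}.

\subsubsection{Sources of the ideas}
Lemma~\ref{lem:baer} is a case of Baer's correspondence \cite{Baer}.
Lemma~\ref{lem:tensor} uses the principle that pseudo-isometries
normalize the adjoint ring, for which see \cite{BW}; adjoint rings were
applied to the present groups in \cite{MS}. The eigenvector argument in
Corollary~\ref{cor:rigid} is adapted from \cite[Prop.~4.10]{SV}. The
involution of a Hessian cubic is classical \cite[\S3.2]{Dolgachev}, and
so is the recovery of a net of conics from it; see \cite[\S4.1.3]{AEI}
for characteristic zero. Bilinear relations are also encoded by graphs
of automorphisms of cubics in \cite{ATV}. We prove what we need of all
this. Our contribution is to show that the involution suffices to settle
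the group-theoretic problem.

\subsection{Organization and notation}
Section~\ref{sec:groups} reduces Theorem~\ref{th:count} to a count in
$\PGL_3(F)$. Section~\ref{sec:curves} counts the projective maps that
respect a translation, and Section~\ref{sec:loci} shows that the two
counts concern the same set. Section~\ref{sec:proofs} assembles the
proofs. We write $K$ for an algebraic closure of $F$ and $\adj$ for the
adjugate of a matrix. Points of curves are taken over $K$ unless stated
otherwise, and $\bar u\in\mathbb{P}^2(K)$ is the point spanned by a
nonzero vector $u\in K^3$.

\section{Isomorphisms of groups from symmetric maps}\label{sec:groups}

In this section $\phi,\phi'\colon U\times U\to U$ are symmetric
$F$-bilinear maps, and $G,G'$ are the groups they define via
\eqref{eq:law}. We assume that both maps have the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item The values of $\phi$ span $U$, and $\phi(u,U)=0$ only for $u=0$.
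\item If $X,Y\in\Mat_3(F)$ satisfy $\phi(Xu,v)=\phi(u,Yv)$ for all
$u,v$, then $X$ is scalar.
\end{enumerate}
We view $V=U\oplus U$ as the space of $3\times2$ matrices over $F$ and
put
\[
[(u,w),(u',w')]=\phi(u,w')-\phi(u',w).
\]
The bracket $[\,,]'$ is defined likewise from $\phi'$. A
\emph{pseudo-isometry} is an additive bijection $g$ of $V$ such that
$[gv,gv']'=h[v,v']$ for all $v,v'\in V$, for some additive bijection $h$
of~$U$. By (H1), the brackets generate $U$ additively, so $g$
determines~$h$.

\begin{lemma}\label{lem:baer}
The group $G$ has order $q^9$, exponent $p$, and class $2$. The number
of isomorphisms $G\to G'$ is $q^{18f}$ times the number of
pseudo-isometries.
\end{lemma}

\begin{proof}
Replacing the coordinate $t$ by $t-\frac12\phi(u,w)$ turns
\eqref{eq:law} into
\[
(v,t)(v',t')=(v+v',\,t+t'+\tfrac12[v,v']).
\]
Hence $(v,t)^n=(nv,nt)$, and the commutators $(0,[v,v'])$ generate the
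central subgroup $0\times U$. This proves the first claim. An
isomorphism respects derived subgroups, so it has the form
$(v,t)\mapsto(gv,\,c(v)+ht)$ for additive bijections $g,h$ and a
function $c\colon V\to U$. A map of this form is a homomorphism if and
only if
\[
c(v+v')-c(v)-c(v')=\tfrac12\bigl([gv,gv']'-h[v,v']\bigr).
\]
The left side is symmetric in $v,v'$ and the right side is
antisymmetric, so this means that both vanish. Thus $g$ is any
pseudo-isometry and $c$ is any of the $p^{6f\cdot3f}=q^{18f}$ additive
maps.
\end{proof}

\noindent
Let $S(\phi,\phi')\subseteq\PGL_3(F)$ consist of the classes of those
$A\in\GL_3(F)$ for which there is $H\in\GL_3(F)$ with
\begin{equation}\label{eq:S}
\phi'(Au,Aw)=H\phi(u,w)\qquad\text{for all }u,w\in U.
\end{equation}

\begin{lemma}\label{lem:tensor}
The number of pseudo-isometries is
$|\GL_2(F)|\cdot\sum_{\sigma\in\Gal(F/\Fp)}|S(\phi^\sigma,\phi')|$.
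\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the set of additive maps $X\colon V\to V$ for which
some additive $Y$ satisfies $[Xv,v']=[v,Yv']$ for all $v,v'$. We claim
that $\mathcal{A}$ consists of the maps $v\mapsto vM$ with
$M\in\Mat_2(F)$. These lie in $\mathcal{A}$, since the symmetry of
$\phi$ gives
\begin{equation}\label{eq:adj}
[vM,v']=[v,v'\adj M].
\end{equation}
Conversely, let $X\in\mathcal{A}$. For $\lambda\in F$ we have
$[X(\lambda v),v']=\lambda[v,Yv']=[\lambda Xv,v']$, so $X$ is $F$-linear
by (H1); likewise $Y$. Write $X,Y$ as $2\times2$ block matrices on
$U\oplus U$. Taking each of $v,v'$ in one of the summands yields
$\phi(X_{ij}u,u')=\pm\phi(u,Y_{3-j,3-i}u')$. By (H2) all four blocks
$X_{ij}$ are scalar, as claimed.

The same description holds for $[\,,]'$, so every pseudo-isometry $g$
normalizes $\mathcal{A}$. That is, $g(vN)=g(v)\theta(N)$ for a ring
automorphism $\theta$ of $\Mat_2(F)$. Let $\sigma$ be the restriction of
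$\theta$ to the centre $F$. All $F$-algebra automorphisms of $\Mat_2(F)$
are inner (Skolem--Noether), so $\theta(N)=M^{-1}N^\sigma M$ for some
$M\in\GL_2(F)$. The map $v^\sigma\mapsto g(v)M^{-1}$ then commutes with
all right multiplications, and so is left multiplication by some
$A\in\GL_3(F)$. Thus
\begin{equation}\label{eq:g}
g(v)=Av^\sigma M.
\end{equation}
Here $g$ determines $\sigma$, and it determines $(A,M)$ up to
replacement by $(\lambda A,\lambda^{-1}M)$.

Any map of the form \eqref{eq:g} satisfies
$[gv,gv']'=\det(M)[Av^\sigma,Av'^\sigma]'$, by \eqref{eq:adj}. It is
therefore a pseudo-isometry if and only if
$\phi'(Au,Aw)=H\phi^\sigma(u,w)$ for an additive bijection $H$, which is
related to $h$ by $h(t)=\det(M)H(t^\sigma)$. Such an $H$ commutes with
scalars on the values of $\phi^\sigma$, and hence is $F$-linear. So the
condition is that the class of $A$ lie in $S(\phi^\sigma,\phi')$, with
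$M$ arbitrary.
\end{proof}

\section{Translations and torsion points of elliptic curves}
\label{sec:curves}

Let $E,E'$ be elliptic curves over $F$, and write $\tau_Q$ for
translation by $Q$. We use the following facts from \cite{Silverman}.
\begin{enumerate}[label=(E\arabic*)]
\item Every isomorphism of curves $E\to E'$ is uniquely of the form
$\tau_Q\circ\alpha$, where $\alpha$ is an isomorphism of elliptic
curves, and in particular of groups. It is defined over $F$ if and only
if $Q$ and $\alpha$ are. Nonzero endomorphisms of $E$ are surjective.
(See \S III.4.)
\item Lines cut out on $E$ the complete linear system $|3(O)|$. The
divisors $3(Q)$ and $3(O)$ are linearly equivalent if and only if
$Q\in E[3]$. (See \S III.3.)
\item Since $p$ is odd, every $F$-isomorphism between elliptic curves
of the shape $y^2=(\text{monic cubic in }x)$ has the form
$(x,y)\mapsto(\varepsilon^2x+r,\varepsilon^3y)$, with
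$\varepsilon\in F^\times$ and $r\in F$. (See Prop.~III.3.1.)
\end{enumerate}
For $P\in E(F)$, denote the graph of $\tau_P$ by
\[
Z(E,P)=\{(R,R+P)\mid R\in E\}\subseteq\mathbb{P}^2(K)\times\mathbb{P}^2(K).
\]

\begin{lemma}\label{lem:proj}
The elements of $\PGL_3(F)$ that map $Z(E,P)$ onto $Z(E',P')$ correspond
bijectively, by restriction to $E$, to the maps $\tau_Q\circ\alpha$ with
$Q\in E'[3](F)$ and $\alpha\in\Iso(E,P;E',P')$.
\end{lemma}

\begin{proof}
Such an element restricts to an $F$-isomorphism
$\gamma=\tau_Q\circ\alpha$ from $E$ to $E'$. Both curves are embedded by
complete linear systems. Hence an $F$-isomorphism $\gamma$ extends to a
projective transformation if and only if it carries one system to the
other, which by (E2) means that $Q\in E'[3]$. The extension is unique,
hence Galois invariant, and so lies in $\PGL_3(F)$. Finally,
$\gamma(R+P)=\gamma(R)+\alpha(P)$, so $\gamma$ carries one graph to the
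other if and only if $\alpha(P)=P'$.
\end{proof}

\section{Degeneracy loci and graphs of translations}\label{sec:loci}

Let $\B$ be a Hessian representation of $E$. We extend
$\phi(u,v)=\B(u)v$ to $K^3\times K^3$.

\begin{proposition}\label{prop:zeros}
There is a point $P\in E(F)$ of order $2$ such that, for nonzero
$u,v\in K^3$,
\[
\phi(u,v)=0\quad\Longleftrightarrow\quad(\bar u,\bar v)\in Z(E,P).
\]
In particular, $P=\ker\B(O)$.
\end{proposition}

\begin{proof}
The matrix $\B(u)$ is singular exactly when $\bar u\in E$. For such $u$,
the differential of $\det\B$ at $u$ is the linear form
\begin{equation}\label{eq:diff}
w\longmapsto\tr\bigl(\adj(\B(u))\,\B(w)\bigr),
\end{equation}
which is nonzero because $E$ is smooth. So the symmetric matrix $\B(u)$
has rank $2$, and $\adj\B(u)=\lambda vv^\tp$, where $\lambda\ne0$ and $v$
spans $\ker\B(u)$. The map $\iota\colon\bar u\mapsto\bar v$ is locally
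given by a column of $\adj\B(u)$, so it is a morphism defined over $F$.
As $\B(v)u=\B(u)v=0$, it maps $E$ to $E$ and $\iota^2=\mathrm{id}$.

The form \eqref{eq:diff} equals
$\lambda v^\tp\B(w)v=\lambda w^\tp\phi(v,v)$. Hence
$\phi(v,v)\ne0=\phi(u,v)$, and $\iota$ has no fixed point. Write
$\iota=\tau_P\circ\alpha$ as in (E1). If $\alpha\ne\mathrm{id}$, then
$R-\alpha(R)=P$ has a solution $R$, and $\iota$ fixes $R$. Therefore
$\iota=\tau_P$, and $P=\iota(O)\in E(F)$ has order $2$.
\end{proof}

\begin{corollary}\label{cor:rigid}
The map $\phi$ satisfies \textup{(H1)} and \textup{(H2)}.
\end{corollary}

\begin{proof}
The matrix $\B(u)$ is nonzero for all $u\neq0$ and invertible for some
$u\in K^3$. Ranks do not change under field extension, so (H1) follows.
The hypothesis of (H2) says that $\B(w)X=Y^\tp\B(w)$ for all
$w\in K^3$. Hence $X$ preserves each $\ker\B(w)$, and by
Proposition~\ref{prop:zeros} every point of $E$ is spanned by an
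eigenvector of~$X$. Finitely many lines cannot cover $E$, so $X$ is
scalar.
\end{proof}

\begin{proposition}\label{prop:graph}
Let $\B'$ be a second Hessian representation, with data $E',P',\phi'$.
Then $S(\phi,\phi')$ is the set of elements of $\PGL_3(F)$ that map
$Z(E,P)$ onto $Z(E',P')$.
\end{proposition}

\begin{proof}
In the six-dimensional space of symmetric bilinear forms on $K^3$, let
$\mathcal{N}$ be the span of the three coordinates of $\phi$. It has
dimension $3$ by (H1), and its common zero set is $Z=Z(E,P)$ by
Proposition~\ref{prop:zeros}. We claim that $\mathcal{N}$ contains every
symmetric form vanishing on $Z$. It suffices to find three points of $Z$
that impose independent conditions.

For $k=1,2,3$ in turn, choose a nonzero linear form $\ell_k$ vanishing
at the points $R_j$ with $j<k$, and then a point $R_k\in E$ such that
$\ell_k$ vanishes at neither $R_k$ nor $R_k+P$. The last requirement
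excludes at most six points of $E$. The symmetric form
$\ell_k(u)\ell_k(v)$ vanishes at $(R_j,R_j+P)$ for $j<k$ but not for
$j=k$. This proves the claim.

Thus $\mathcal{N}$ and $Z$ determine each other, and so do their
counterparts $\mathcal{N}'$ and $Z'$ for $\B'$. A matrix $A\in\GL_3(F)$
therefore maps $Z$ onto $Z'$ if and only if it pulls $\mathcal{N}'$ back
to $\mathcal{N}$. This says that \eqref{eq:S} holds for some
$H\in\GL_3(K)$, and by (H1) such an $H$ has entries in $F$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Arbitrary curves}

\begin{proof}[Proof of Theorem~\ref{th:count}]
The assertion about $P$ and $P'$ is Proposition~\ref{prop:zeros}. By
Corollary~\ref{cor:rigid}, Lemmas~\ref{lem:baer} and~\ref{lem:tensor}
apply, so the number of isomorphisms is
$q^{18f}|\GL_2(F)|\sum_\sigma|S(\phi^\sigma,\phi')|$. The matrix
$\B^\sigma$ is a Hessian representation of $E^\sigma$ with point
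$P^\sigma$. Proposition~\ref{prop:graph} and Lemma~\ref{lem:proj} now
give
\[
|S(\phi^\sigma,\phi')|=|E'[3](F)|\cdot|\Iso(E^\sigma,P^\sigma;E',P')|.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts $(1)$ and $(2)$]
Choose Weierstrass coordinates in which
\begin{equation}\label{eq:ab}
E\colon\ y^2=x^3+ax^2+bx,\qquad P_i=(0,0).
\end{equation}
Smoothness forces $b\neq0$. Put $W=y^2z-x^3-ax^2z-bxz^2$ and
\begin{equation}\label{eq:Bab}
\B=\begin{pmatrix}ax+bz&y&bx\\ y&x&0\\ bx&0&-b^2z\end{pmatrix}.
\end{equation}
Then \eqref{eq:sym} holds, $\det\B=b^2W$, and $\ker\B(O)=P_i$. Set
$\GG_i(F)=\GG_\B(F)$. Part (1) follows from Lemma~\ref{lem:baer}. For
(2), apply Theorem~\ref{th:count} with $\B'=\B$. Each
$\sigma\in\Gamma_i$ contributes $|\Iso(E,P_i;E,P_i)|$ to the sum, and
the other terms vanish.
\end{proof}

\begin{remark}\label{rmk:same}
By Theorem~\ref{th:count}, every Hessian representation of $E$ with
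point $P_i$ gives a group isomorphic to $\GG_i(F)$. These are the groups
of \cite{SV}, which come from the Hessian matrices of
$\beta W+\Hes(W)$ for the three solutions of Hesse's equation
$\alpha W=\Hes(\beta W+\Hes(W))$. Here $\Hes$ denotes the Hessian
determinant. Indeed,
\[
\Hes(W)-8aW=8(ax^3+3xy^2+3bx^2z-b^2z^3)
\]
has Hessian matrix $48\B$. For $p>3$ and a short Weierstrass equation
with $P_i=(x_i,0)$, moving $P_i$ to the origin gives $a=3x_i$, so the
three points account for the three solutions $\beta=-24x_i$. For $p=3$
one divides by $48$ before reducing, as is done in \cite{SV} for the
matrices \eqref{eq:family}.
\end{remark}

\subsection{The curves $E_\delta$}

\begin{proof}[Proof of Theorem~\ref{th:family} and of
Theorem~\ref{th:main}, parts $(3)$--$(5)$]
The hypothesis on $E_\delta[2](F)$ in Theorem~\ref{th:main} means that
$\delta=s^2$ for some $s\in F^\times$. The kernel of $\B_{i,\delta}(O)$
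is $(-e_i:0:1)$. Multiplying $y$ by $s$ identifies the curve
$\det\B_{i,\delta}=0$ with $E_\delta$, and this point with
$P_i=(-e_i,0)$. Hence $\GG_{i,\delta}(F)\cong\GG_i(F)$ by
Theorem~\ref{th:count}. Moving $P_i$ to the origin gives the form
\eqref{eq:ab} with
\begin{equation}\label{eq:pairs}
(a,b)=(0,-s^2),\quad(-3s,2s^2),\quad(3s,2s^2)
\qquad\text{for }i=1,2,3.
\end{equation}
By (E3), the $F$-isomorphisms between two pointed curves of the form
\eqref{eq:ab} correspond to the solutions $\varepsilon\in F^\times$ of
\begin{equation}\label{eq:eps}
a'=\varepsilon^2a,\qquad b'=\varepsilon^4b.
\end{equation}

\emph{The Galois factor.} For $\sigma\colon x\mapsto x^{p^k}$, the
element $s/s^\sigma=s^{1-p^k}$ is a square $\varepsilon^2$, and
\eqref{eq:pairs} gives $a=\varepsilon^2a^\sigma$ and
$b=\varepsilon^4b^\sigma$. Hence $\Gamma_i=\Gal(F/\Fp)$. For these
curves, all $f$ terms of the sum in Theorem~\ref{th:count} therefore
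equal the number of solutions of \eqref{eq:eps}.

\emph{Automorphisms.} For $(a',b')=(a,b)$ there are $\gcd(q-1,4)$
solutions if $a=0$, and two otherwise. Since $a=0$ exactly when $i=1$ or
$p=3$, the number is $\gcd(q-1,m_i)$. This proves (3) and the formula in
Theorem~\ref{th:family}.

\emph{Isomorphisms.} If $p=3$, all three pairs in \eqref{eq:pairs} equal
$(0,-\delta)$. So if $p=3$ or $i=j=1$, then \eqref{eq:eps} reads
$\delta'=\varepsilon^4\delta$. If $p>3$ and exactly one of $i,j$
equals~$1$, then exactly one of $a,a'$ vanishes and there is no
solution. If $p>3$ and $i,j\in\{2,3\}$, the first equation reads
$\varepsilon^2=(-1)^{i-j}s'/s$ and implies the second. This completes
the proof of Theorem~\ref{th:family}.

Taking $s'=s$ gives (4). Each of (a) and (b) forces $\delta'/\delta$ to
be a fourth power, and in that case (a) applies with $i=j=1$. This
gives~(5).
\end{proof}

\end{document}
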